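# Exponential Limits on the Local Euclidean Symmetry of Spiral Waves in Models of Cardiac Tissue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of cardiac tissue indicate that the influence of a no-flux boundary on a spiral wave decays exponentially with distance, while an asymptotic theory predicts super-exponential decay. Existing theorems bound this influence from above and cannot tell the two apart. This paper proves lower bounds for every Archimedean spiral wave, stable or unstable, allowing gating variables that do not diffuse. Each bounded response function has an exact, finite exponential decay rate. On a domain of arbitrary shape whose boundary lies at distance $R$ from the core, the errors in period, recurrence and shape within radius $\rho$ add up to at least $(\rho/R)^{CR}$. For rigid rotation on a disk the bound is $e^{-C(R-\rho)}$, which matches the known upper bound up to the constant in the exponent.

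> A spiral wave in a large piece of tissue behaves almost as if the tissue had no edge. Descriptions of fibrillation in terms of weakly interacting spirals depend on the size of the error in this statement. We show that the error cannot vanish faster than exponentially across the interior of the domain. The obstruction is the wave train emitted by the spiral, which prevents a disturbance from passing into ever more rapidly decaying modes.

## I. Introduction

During fibrillation the heart is activated by several unstable spiral waves, each confined by the edges of the tissue and by its neighbors. A reduced description of this state requires the law by which a distant boundary affects a spiral.

Biktashev and Holden [1] expressed the drift and frequency shift of a perturbed spiral through its response functions, the marginal eigenfunctions of the adjoint linearization. Marcotte and Grigoriev [2] computed unstable spirals of the Karma model [3] on square domains. They found that the period, drift and shape approach their planar values like $e^{-r/\ell_c}$, where $r$ is the distance to the boundary, and described this as local Euclidean symmetry. They later measured the same length $\ell_c$ in the response functions [4]. De Coster *et al.* [5] recently derived formal interaction laws for several spirals from these functions.

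As noted in [2], the computations conflict with the analysis of Aranson, Kessler and Mitkov [6]. For a singularly perturbed excitable medium whose slow variable does not diffuse, that analysis gives a super-exponentially weak response to the boundary.

The closest rigorous work is by Sandstede and Scheel [7], who assume positive diffusivities and spectral nondegeneracy. They proved that response functions are exponentially localized and that spirals persist on large disks with exponentially small changes. They also expanded eigenfunctions in the far field when the leading spatial mode is present. These results do not exclude super-exponential decay.

Excluding it is a problem of Landis type. Meshkov [8] showed that solutions of elliptic equations with bounded complex potentials can decay like $\exp(-cr^{4/3})$, and this is the scale that general unique continuation methods reach [9]. Elton [10] and Filonov and Krymskii [11] studied when a periodic transverse structure restores an exponential bound for Schrödinger equations.

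Here we prove exponential lower bounds for spiral waves, with no assumption of stability or nondegeneracy. Placing an exponential weight in a spectral gap goes back to Agmon and Nirenberg [12]. Our gaps are too narrow to absorb the potential, so we first average it along the wave train. This resembles the averaging used for inertial manifolds by Mallet-Paret and Sell [13] and by Kostianko, Sun and Zelik [14].

Section II introduces the model, and Sect. III develops the estimates. Section IV states and proves the two main theorems. Section V discusses their scope.

## II. The model

We consider
$$\partial_tu=D\Delta u+f(u),\qquad u\in\mathbb R^N,\tag{1}$$
with $f$ smooth and $D=\operatorname{diag}(d_j)$, $d_j\ge0$. Split $u=(u^+,u^0)$ into diffusing and non-diffusing components. If $u^0$ is present, we assume that $\partial f^0/\partial u^0$ has negative definite symmetric part everywhere.

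This class contains the smoothed Karma model of [2], where both variables diffuse. It also contains the FitzHugh–Nagumo and Barkley models with a non-diffusing slow variable.

### A. Spiral waves and symmetry

Let $(r,\varphi)$ be polar coordinates and $B_r$ the closed disk of radius $r$ about the origin. Following [7], an *Archimedean spiral* is a bounded classical solution $u_*(r,\vartheta)$, with $\vartheta=\varphi-\omega t$ and $\omega>0$, such that
$$\|u_*(r,\cdot)-U(\cdot+S(r))\|_{C^1}\to0,\qquad S'(r)\to k\ne0\qquad(r\to\infty).\tag{2}$$
Here $U$ is a smooth $2\pi$-periodic profile, $U^+$ is not constant, and $S\in C^1$. We fix such a spiral and put $T_0=2\pi/\omega$ and $V=f'(u_*)$.

Below, $w$ denotes a continuous $T_0$-periodic function in $W^{2,1}_{2,\rm loc}$. We write $\langle w\rangle_p(x)$ for its $L^p$ mean over a period, and $\|\cdot\|$ for the $L^2$ norm.

On periodic functions, $\partial_t-V^{00}$ has an inverse that is bounded from $L^2$ to $H^1$, uniformly in $x$. Eliminating the non-diffusing components from the linearization leaves
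$$\mathcal Lw=D\Delta w-\partial_tw+\mathcal Kw,\qquad \mathcal K=V^{++}+G,\qquad G=V^{+0}(\partial_t-V^{00})^{-1}V^{0+},\tag{3}$$
where $D$ now denotes its positive block. At each $x$, $\mathcal K$ is uniformly bounded on $L^2$ and $L^\infty$, and $G$ is uniformly bounded from $L^2$ to $H^1$.

Interior estimates for the heat equation [15] therefore apply. If $|w|+|\mathcal Lw|\le K$ on a disk of radius $\varrho\le1$, then on the concentric disk of half that radius
$$|w(x,t)-w(x',t')|\le CK\varrho^{-1}\big(|x-x'|+|t-t'|^{1/2}\big).\tag{4}$$

By rotational symmetry, $\mathcal L$ preserves each *sector* of functions $e^{in\varphi}w(r,\vartheta)$. It acts there as
$$\mathcal L_n=D\big[\partial_r^2+r^{-1}\partial_r+r^{-2}(in+\partial_\vartheta)^2\big]+\omega\partial_\vartheta+\mathcal K.$$
In a sector the gradient is $(\partial_r,\,r^{-1}(in+\partial_\vartheta))$ and the measure is $r\,dr\,d\vartheta$.

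The estimates below allow complex $V$ and either sign of $\omega$. Constants may depend on the system and on $u_*$.

## III. Weighted estimates for spiral waves

For a radial weight $\Phi$, define
$$\|w\|_\Phi=\|e^\Phi w\|+\|e^\Phi|\Phi'|^{-1}\nabla w\|.$$
We call $\Phi$ *admissible* for the sector $n$ on an interval if
$$\|w\|_\Phi\le C\|e^\Phi\mathcal L_nw\|\tag{5}$$
for all $w$ compactly supported in that interval.

### A. Convex weights

The first two lemmas are versions of standard results [8, 9]. They use only the boundedness of $\mathcal K$, so they hold about any center.

**Lemma 1.** *There is $C_1$ such that, for $b\ge1$, $\sigma\ge C_1b^{4/3}$ and $\Phi=\sigma(r/(20b)-\log r)$, every $w$ supported in $1/4\le r\le b$ satisfies*
$$(\sigma^3/b^4)^{1/2}\|w\|_\Phi\le C\|e^\Phi\mathcal Lw\|.$$

*Proof.* Put $\beta=\sigma/(20b)$ and $\tau=-\Phi'=\sigma/r-\beta\ge0.95\,\sigma/r$. For a component with diffusivity $d$, conjugating $\Delta-d^{-1}\partial_t$ by $e^\Phi$ gives $\mathcal S+\mathcal A$, where
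$$\mathcal S=\Delta+\tau^2,\qquad \mathcal A=-2\nabla\Phi\cdot\nabla-\Delta\Phi-d^{-1}\partial_t.$$
The time derivative contributes nothing to the cross term, by periodicity. We have $\operatorname{Hess}\Phi\ge-\tau/r$, $\Phi''=\sigma/r^2$ and $\Delta^2\Phi=\beta/r^3$. Integration by parts gives
$$2\operatorname{Re}(\mathcal Sz,\mathcal Az)\ge\int-\frac{4\tau}r|\nabla z|^2+\Big(\frac{4\sigma\tau^2}{r^2}-\frac\beta{r^3}\Big)|z|^2 .$$
With $q=4\sigma/r^2-2\beta/r$, we also have
$$-\int q|\nabla z|^2=\operatorname{Re}(\mathcal Sz,qz)-\int(q\tau^2+\tfrac12\Delta q)|z|^2.$$
Since $\|\mathcal Sz\|^2+\operatorname{Re}(\mathcal Sz,qz)\ge-\|qz\|^2/4$, it follows that
$$\|(\mathcal S+\mathcal A)z\|^2\ge\int\frac{2\beta}r\big(|\nabla z|^2+\tau^2|z|^2\big)-\frac{12\sigma^2}{r^4}|z|^2 .$$
For large $C_1$ we have $\beta r\ge14$, so the last term is at most half of the first. Finally $\beta\tau^2/r\ge c\sigma^3/b^4$, which is large enough to absorb $\mathcal K$. ∎

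**Lemma 2.** *Let $1\le\varrho\le s$ and $Q\ge2$. On $|x-x_1|\le s+2$, suppose that $|w|\le Q$ and $\langle\mathcal Lw\rangle_p\le M\langle w\rangle_p+\delta$ for $p=2,\infty$. If $\langle w\rangle_\infty(x_0)=1$ at a point with $|x_0-x_1|=s$, then*
$$\delta+\sup_{|x-x_1|\le\varrho}|w|\ge\exp\!\big[-C_M\,s\,(s^{1/3}+\log Q)\log(2s/\varrho)\big].$$

*Proof.* Call the left side $\delta_1$; we may assume $\delta_1\le1$. Apply Lemma 1 about $x_1$, with $b=s+2$, to $\chi w$. The cutoff $\chi$ equals one on $[\varrho/2,s+1]$ and is supported in $[\varrho/4,s+3/2]$. The term $M\langle w\rangle_2$ is absorbed when $\sigma\ge C_Ms^{4/3}$.

By (4), $|w|\ge1/2$ on a parabolic cylinder of radius $c/Q$ at $x_0$. Hence
$$cQ^{-2}e^{\Phi(s+1/2)}\le Cs\big(Qe^{\Phi(s+1)}+\delta_1e^{\Phi(\varrho/4)}\big).$$
Since $\Phi(s+1/2)-\Phi(s+1)\ge c\sigma/s$, the choice $\sigma=C_Ms(s^{1/3}+\log Q)$ absorbs the first term on the right. The bound $\Phi(\varrho/4)-\Phi(s+1/2)\le C\sigma\log(2s/\varrho)$ finishes the proof. ∎

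### B. Weights in spectral gaps

Let $V_\infty$ be the far-field profile of $V^{++}$. For each distinct diffusivity $d$, let $\bar V_d$ be the corresponding diagonal block of the mean of $V_\infty$, and put $\bar V=\bigoplus_d\bar V_d$.

We call $\mu>0$ *$\gamma$-nonresonant for $\zeta$* if
$$\operatorname{dist}(d\mu\pm\operatorname{Im}v+\zeta\operatorname{Re}v,\ \omega\mathbb Z)\ge\gamma\tag{6}$$
for both signs, every $d$, and every eigenvalue $v$ of $\bar V_d$.

Fix $\gamma=|\omega|/(20N)$. For any $\zeta$, every interval of length $|\omega|/d_{\min}$ contains a $2\gamma$-nonresonant $\mu$. Indeed, each of the at most $2N$ conditions removes at most a fraction $2/(5N)$ of the interval.

**Lemma 3.** *There are $\tau_0\ge1$, $A_0$ and $C$ such that a smooth weight $\Phi$ is admissible on an interval if $\tau=|\Phi'|\ge\tau_0$ there and one of the following holds throughout, with $\xi=n/r$.*

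*(a) $\tau+i\eta=\sqrt{\xi^2+i\mu}$ for a constant $\mu$ that is $\gamma$-nonresonant for $\tau/\eta$, while $\eta\ge\tau/10$ and $r\ge A_0\tau^2(1+|\xi|)$.*

*(b) $\tau=\sigma/r$ for a constant $\sigma$, while $|n|\ge1.05\,\sigma$ and $r\ge A_0\tau^3$.*

*Proof.* Take $\Phi'=-\tau$; the other sign only reverses $y$ below. We write $o(1)$ for quantities that are uniformly small when $\tau_0$ and $A_0$ are large.

*The frozen symbol.* Fix $r_0$, evaluate $\tau,\eta,\xi$ there, and put
$$P=D\big[(\partial_r+\tau)^2+r_0^{-2}(in+\partial_\vartheta)^2\big]+\omega\partial_\vartheta .$$
On $e^{iyr+i\ell\vartheta}$, in the block with diffusivity $d$, its symbol is
$$p=d\big[(\tau+iy)^2-\xi_\ell^2\big]+i\omega\ell,\qquad\xi_\ell=\xi+\ell/r_0 .$$
The real part gives
$$y^2+\xi_\ell^2\le\tau^2+|p|/d.\tag{7}$$
If $|\omega\ell|\ge5d_{\max}\tau^2$, then $|p|\ge d\tau^2$. To see this, use the real part for $|y|\ge2\tau$ and the imaginary part otherwise. For the remaining $\ell$, the hypotheses on $r$ give $\xi_\ell^2=\xi^2+o(1)$ in case (a) and $|\xi_\ell|\ge1.04\,\tau$ in case (b).

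For $z$ supported in an interval $I\subset[r_0/2,2r_0]$, we claim that
$$\|z\|\le C\|h\|,\qquad h=(P+\mathcal K)z.\tag{8}$$
In case (b) this is immediate, because $|p|\ge c\tau^2$ everywhere.

*The gap.* In case (a), $\tau^2-\xi^2=\eta^2$ and $\mu=2\tau\eta$, which is comparable to $\tau^2$. Let $\Pi_{d,\pm}$ project onto the block $d$ and the frequencies
$$|y\mp\eta|\le|k|/4,\qquad|\omega\ell\pm d\mu|\le d|k|\tau,$$
and let $\Pi$ be the sum of these projections. Outside these sets $|p|\ge c\tau$, so
$$\|(1-\Pi)z\|\le C\tau^{-1}(\|h\|+\|z\|).\tag{9}$$

Inside one of the sets write $y=\pm\eta+e$. Then
$$\operatorname{Re}p=\mp2d\eta e-de^2+o(1),\qquad\operatorname{Im}p=2d\tau e\pm d\mu+\omega\ell .$$
If $|p+v|\le1$ for an eigenvalue $v$ of $\bar V_d$, then $e=O(1/\tau)$ and
$$\operatorname{Im}(p+v)\pm\frac\tau\eta\operatorname{Re}(p+v)=\omega\ell\pm\Big(d\mu\pm\operatorname{Im}v+\frac\tau\eta\operatorname{Re}v\Big)+o(1).$$
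By (6), $|p+v|\ge c$. Hence $P+\bar V$ has a uniformly bounded inverse on the range of $\Pi$.

*Averaging.* We next show that
$$\|\Pi(\mathcal K-\bar V)\Pi\|=o(1).\tag{10}$$
The range of $\Pi$ has $|\ell|\ge c\tau^2$, so $\|\Pi G\|\le C\tau^{-2}$.

By (2), on $I$ we can approximate $V^{++}$ uniformly, to any fixed accuracy, by a finite sum $\sum_jV_je^{ij(\vartheta+S(r))}$, where $V_0$ is the mean of $V_\infty$. Outside $I$ we continue $S$ with slope $k$ and replace $\mathcal K$ by this sum. This does not change $h$.

The $\ell$-ranges of distinct $\Pi_{d,\pm}$ are at least $c\tau^2$ apart, so the finite sum does not couple them. Within one range, the term $j=0$ gives $\bar V_d$.

For $j\ne0$, let $\Theta$ project onto $|y\mp\eta|\le|k|/4$. Put $X=\Theta e^{ijS}\Theta$ and $Y=(-i\partial_r\mp\eta)\Theta$. Then
$$jkX=YX-XY-j\,\Theta(S'-k)e^{ijS}\Theta .$$
Since $\|Y\|\le|k|/4$, we obtain $\|X\|\le2\sup|S'-k|/|k|=o(1)$. This proves (10).

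Now (8) follows from (9), (10) and the identity
$$(P+\bar V)\Pi z=\Pi h-\Pi(\mathcal K-\bar V)\Pi z-\Pi\mathcal K(1-\Pi)z .$$

*Unfreezing.* Put $\Xi=1+\min(\xi^2,\tau^2)$. From (7), (8) and the bounds on $p$ and $\xi_\ell$,
$$\|\nabla z\|\le C\tau\|h\|,\qquad\|r_0^{-2}(in+\partial_\vartheta)^2z\|\le C\Xi\|h\|.$$
In both cases $|\tau'|\le C\Xi/(\tau r)$ and $\tau\Xi\le2r/A_0$. If $z$ is supported in $|r-r_0|\le L\tau$, it follows that
$$\|(e^\Phi\mathcal L_ne^{-\Phi}-P-\mathcal K)z\|\le CL\tau\Xi r_0^{-1}\|h\|\le CLA_0^{-1}\|h\|.$$
Thus (5) holds for such supports once $A_0\gg L$.

For general $w$, use a partition $\sum\chi_i^2=1$ at the slowly varying scale $L\tau(r)$. The commutators with the $\chi_i$ contribute at most $CL^{-1}\|w\|_\Phi$. Choose $L$ large, and then $A_0$. ∎

### C. Weighted maximum norm

We treat two cases together. In the *general* case all sectors are allowed. In the *rotating* case functions depend only on $(r,\vartheta)$, so $n=0$. For large $A$ and $R$, define
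$$\rho_1=\begin{cases}AR^{3/4}&\text{general},\\A&\text{rotating},\end{cases}\qquad 
g(r)=\begin{cases}\rho_1^{4/3}/r,&r<\rho_1,\\R/r,&r\ge\rho_1\ \text{(general)},\\1,&r\ge\rho_1\ \text{(rotating)},\end{cases}$$
and $\Gamma(r)=\int_r^Rg$. On $(0,R]$ the function $g$ is nonincreasing and at least one. We enlarge $\tau_0$ once more in the next proof.

**Lemma 4.** *Given $\bar\alpha$, there is $A$ such that the following holds for large $R$. For each $\alpha\in[\tau_0,\bar\alpha]$ and each sector, there is a weight $\Phi_n$, admissible on $[1/4,R]$, with*
$$\alpha g\le-\Phi_n'\le\tfrac65\alpha g.$$
*The constant in (5) does not depend on $\bar\alpha$.*

*Proof.* For $r\le\rho_1$ use the weight of Lemma 1 with $b=2\rho_1$ and $\sigma=1.1\,\alpha\rho_1^{4/3}$. This is allowed if $\tau_0\ge3C_1$.

For $r\ge\rho_1$ we use Lemma 3. Its conditions on $r$ hold for $r\ge\rho_1/2$ when $A$ is large. In the rotating case use (a), with a constant nonresonant slope in $[\alpha,6\alpha/5]$. In the general case put $\sigma=\alpha R$, and use (b) if $|n|\ge1.05\,\sigma$.

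For the remaining $n$, set
$$\sigma'=1.1\,\sigma,\qquad\zeta=\frac{\sigma'}{\sqrt{\sigma'^2-n^2}}<4,\qquad r_i=\rho_1e^{i\varepsilon_0},\qquad\mu_i^0=\frac{2\sigma'^2}{\zeta r_i^2}.$$
For $\mu=\mu_i^0$, the square root in (a) gives $\tau=\sigma'/r_i$ and $\tau/\eta=\zeta$ at $r=r_i$. Choose $\mu_i$ within $|\omega|/d_{\min}$ of $\mu_i^0$ and $2\gamma$-nonresonant for $\zeta$.

Take $\varepsilon_0$ small and then $\tau_0$ large. By homogeneity, (a) holds with $\mu=\mu_i$ on the part of $[r_{i-1},r_{i+2}]$ below $R$, and $1.08\,\sigma\le r\tau\le1.12\,\sigma$ there. Also $\mu_i>\mu_{i+1}$, since $\mu_i^0=e^{2\varepsilon_0}\mu_{i+1}^0\ge c\tau_0^2$. Use this piece on $[r_i,r_{i+1}]$.

Join all pieces continuously. At every corner the inner piece is the steeper one, so $\Phi_n$ is locally the maximum of two admissible weights. Adding their estimates shows that $\Phi_n$ is admissible near the corner.

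Finally, patch these local estimates with a quadratic partition of unity at scale $\varepsilon_0r$, constant for $r<\rho_1/2$. The commutators are bounded by $C\bar\alpha\rho_1^{-2/3}\|w\|_{\Phi_n}$, and they are absorbed for large $A$. ∎

The nonlinear argument needs pointwise bounds, because the boundary may approach the core along only a short arc.

**Lemma 5.** *In the setting of Lemma 4, let $w$ be supported in $a\le r\le b$, where $1/4\le a<b\le R$. Put $W=e^{\Gamma-\Gamma(b)}$ and $\hat\tau=\alpha g(a)$. Then*
$$\sup W^\alpha|w|\le C(\hat\tau b/a)^5\sup W^{5\alpha/4}|\mathcal Lw|,$$
*with $C$ independent of $\bar\alpha$.*

*Proof.* Call the two suprema $X$ and $Y$; we may assume $X\ge Y$. Normalize $\Phi_n(b)=0$, so that $W^\alpha\le e^{\Phi_n}\le W^{6\alpha/5}$.

Use $(r,\varphi,\vartheta)$ as coordinates. Put $H=\lceil\varepsilon a/\hat\tau\rceil$ for a small fixed $\varepsilon$. For $n\in H\mathbb Z$, let $w^{(n)}$ be the convolution of $w$ in $\varphi$ with the Fejér kernel of order $H$, modulated by $e^{in\varphi}$. This operation commutes with $\mathcal L$ and does not increase suprema in $\varphi$.

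With $\tilde\partial=\partial_\varphi-in$, we have
$$\mathcal L=\mathcal L_n+Dr^{-2}\big[\tilde\partial^2+2\tilde\partial(in+\partial_\vartheta)\big].$$
Apply (5) to $w^{(n)}$ at each fixed $\varphi$, and let $Z=\sup_\varphi\|w^{(n)}\|_{\Phi_n}$. Bernstein's inequality holds for trigonometric polynomials with values in any normed space. It shows that each factor $\tilde\partial$ costs at most $H-1\le\varepsilon a/\hat\tau$. The bracket therefore contributes at most $C\varepsilon Z$ and is absorbed. Since $W\ge e^{b-r}$,
$$Z\le CY\|W^{-\alpha/20}\|_{L^2((a,b),\,r\,dr)}\le C\sqrt b\,Y.$$

Let $N_1$ be a multiple of $H$ comparable to a large constant times $\hat\tau^2b$. The Fejér mean of $w$ of order $N_1$ is
$$Fw=\sum_{n\in H\mathbb Z}(1-|n|/N_1)_+\,w^{(n)},$$
which has at most $C\hat\tau^3b/a$ terms. Hence
$$\sup_\varphi\|W^\alpha Fw\|\le C\hat\tau^3(b/a)\sqrt b\,Y.\tag{11}$$

By (4) with $\varrho=1/\hat\tau$, the function $W^\alpha w$ has parabolic Lipschitz constant at most $C\hat\tau X$. Shifting $\varphi$ by $s$ at fixed $\vartheta$ thus changes it by at most $CX(\hat\tau^2b|s|)^{1/2}$. The choice of $N_1$ gives $W^\alpha|Fw-w|\le X/4$.

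For some $\varphi$, we also have $W^\alpha|w|\ge X/2$ on an $(r,\vartheta)$ rectangle with sides $c/\hat\tau$ and $c/\hat\tau^2$. The left side of (11) is therefore at least $cX\sqrt a\,\hat\tau^{-3/2}$, and the lemma follows. ∎

### D. The nonlinear estimate

Lemma 5 loses a factor $5/4$ in the exponent. A quadratic nonlinearity gains a factor $2$, which is enough to apply the lemma twice and still improve the decay.

**Proposition 6.** *For each $M\ge1$ there are $C$ and $R_0$ with the following property. Let $R\ge R_0$ and $1\le\rho\le R-1$. Suppose that on $B_R$*
$$|w|\le M,\qquad\langle\mathcal Lw\rangle_p\le M\big(\langle w\rangle_\infty\langle w\rangle_p+\delta\big)\quad(p=2,\infty),$$
*and that $\sup_{B_\rho}|w|\le\delta$ and $\sup_{B_{R-3}}|w|\ge1/M$. Then $\delta\ge(\rho/R)^{CR}$. In the rotating case, $\delta\ge e^{-C(R-\rho)}$.*

*Proof.* We will choose an integer $J$ depending only on $M$ and the spiral. Put $\alpha_j=(5/4)^j\tau_0$ and $\bar\alpha=2\alpha_J$, and take $A$ from Lemma 4.

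We have $\Gamma(\rho)\ge1$. Also $\Gamma(\rho)\le CR\log(R/\rho)$ in the general case and $\Gamma(\rho)\le C(R-\rho)$ in the rotating case. It therefore suffices to prove $\delta\ge ce^{-C\Gamma(\rho)}$. We may assume $\rho<R-3$, since otherwise $\delta\ge1/M$.

*Normalization.* Let $m(r)=\sup_{B_r}|w|$, and let $r_*$ maximize $m(r)e^{\tau_0\Gamma(r)}$ on $[\rho,R-3]$. Put
$$z=w/m(r_*),\qquad\delta'=\delta/m(r_*),\qquad\tau=\tau_0g(r_*),\qquad Q=M^2e^{3\tau}.$$
Since $m(r_*)\ge M^{-1}e^{-\tau_0\Gamma(\rho)}$, it is enough to show
$$\delta'\ge ce^{-C\Gamma(\rho)}.\tag{12}$$
We may assume $\delta'<1$, and hence $r_*>\rho$. Then $\langle z\rangle_\infty(x_0)=1$ at some $x_0$ with $|x_0|=r_*$.

Maximality, together with $M\le M^2m(R-3)$, gives $|z|\le Q$ on $B_{r_*+3}$. Moreover,
$$\langle\mathcal Lz\rangle_p\le M^2\langle z\rangle_p+M\delta',\qquad\langle\mathcal Lz\rangle_\infty\le M^2\langle z\rangle_\infty^2+M\delta'.$$

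Let $A_1$ be a large constant, chosen after $A$. If $r_*\le A_1\rho_1$, apply Lemma 2 with $x_1=0$, $s=r_*$ and $\varrho=\rho$. In this range
$$r_*(r_*^{1/3}+\log Q)\le C\rho_1^{4/3},\qquad\rho_1^{4/3}\log(2r_*/\rho)\le C\Gamma(\rho),$$
so (12) follows.

Suppose now that $r_*>A_1\rho_1$. Put $b=r_*+2$ and $W=e^{\Gamma-\Gamma(b)}$. Because $\Gamma(\rho-\frac12)\le C\Gamma(\rho)$, either (12) holds or
$$\delta'\le W(\rho-\tfrac12)^{-\bar\alpha}.\tag{13}$$
Assume (13).

*Improving the decay.* Write $\tau_j=\alpha_jg(r_*)=(5/4)^j\tau$ for $j\ge1$; for $j=0$ in this step, read $\tau_j$ as $\tau$. We claim that for $j\le J$,
$$|z|\le K_jW^{-\alpha_j}\quad\text{on }\rho\le r\le b,\qquad K_0=Qe^{2\tau},\quad K_{j+1}=Ce^{2\tau_j}K_j^2,\tag{14}$$
with $C\ge1$ independent of $J$. For $j=0$ this follows from maximality. Note that $K_j\ge Qe^{2\tau_j}$. In particular, (14) always holds on $[b-1,b]$.

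Assume (14) for some $j<J$. Take a cutoff $\chi$ equal to one on $[\rho-\frac14,b-1]$ and supported in $[\rho-\frac12,b]$. By (4), (13) and the quadratic bound on $\mathcal Lz$,
$$\sup W^{2\alpha_j}|\mathcal L(\chi z)|\le CK_j^2 .$$
Lemma 5, with $\alpha=8\alpha_j/5$ and $a=\rho-\frac12$, gives
$$|z|\le C(\hat\tau b/a)^5K_j^2W^{-8\alpha_j/5}\quad\text{on }[\rho,b-1].\tag{15}$$
If $\rho\ge b/2$, then $\hat\tau b/a\le C\tau_j$, and (14) follows for $j+1$.

If $\rho<b/2$, then $(\hat\tau b/a)^5\le C\bar\alpha^5b^{12}$. On $r\le3b/4$ we have $W\ge e^{b/4}$. Since $8/5>25/16$, for large $A_1$ inequality (15) yields
$$|z|\le K_j^2W^{-25\alpha_j/16}\quad\text{on }[\rho,3b/4].\tag{16}$$
Now move the inner transition of $\chi$ to $[b/2+1,b/2+2]$. Using (16), and (4) with $\varrho=1/8$, we get
$$\sup W^{25\alpha_j/16}|\mathcal L(\chi z)|\le Ce^{\tau_j}K_j^2 .$$
Apply Lemma 5 with $\alpha=5\alpha_j/4$. This time its prefactor is at most $C\tau_j^5\le Ce^{\tau_j}$. Together with (16), this proves (14) for $j+1$.

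*Conclusion.* The recursion gives $\log K_j\le C_22^j\tau$, with $C_2\ge1$ independent of $J$. Put $s=4C_2(8/5)^J$, and take $A_1$ large enough that $s<r_*$. Then (14) implies
$$\sup_{B_{r_*-s/2}}|z|\le\delta'+K_Je^{-\tau_Js/2}\le\delta'+e^{-\tau_Js/4}.$$
Lemma 2, with $x_1=(1-s/r_*)x_0$ and $\varrho=s/2$, gives
$$M\delta'+\sup_{B_{r_*-s/2}}|z|\ge e^{-Cs(s^{1/3}+\tau)},$$
again with $C$ independent of $J$.

Since $(8/5)^{1/3}<5/4$, we can fix $J$ so that $\tau_J/4\ge C(s^{1/3}+\tau)+1$ for all $\tau\ge1$. The last two displays then give $\delta'\ge ce^{-C'\tau}$. Finally $\tau\le C\Gamma(r_*)\le C\Gamma(\rho)$, which proves (12). ∎

## IV. Results and discussion

### A. Response functions

Consider the eigenvalue problem of the full system and its adjoint,
$$D\Delta\psi+\omega\partial_\vartheta\psi+V\psi=\lambda\psi,\qquad D\Delta\psi-\omega\partial_\vartheta\psi+V^{\mathsf T}\psi=\lambda\psi.\tag{17}$$
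If some components do not diffuse, assume $\operatorname{Re}\lambda\ge0$. Response functions solve the second equation with $\lambda=0,\pm i\omega$.

Replace $(\omega,V)$ by $(\omega,V-\lambda)$ or $(-\omega,V^{\mathsf T}-\lambda)$. Each equation then reduces to $\mathcal L_0\psi^+=0$, with $\langle\psi^0\rangle_\infty\le C\langle\psi^+\rangle_\infty$.

Let $\mathcal K_\infty$ be the operator in (3) formed from the far-field coefficients. The *spatial Floquet exponents* of the wave train are the $\nu\in\mathbb C$ at which
$$\mathcal P(\nu)=D(k\partial_\vartheta+\nu)^2+\omega\partial_\vartheta+\mathcal K_\infty:\ H^2(S^1)\to L^2(S^1)$$
is not invertible.

**Theorem 1.** *Let $\psi\ne0$ be a bounded solution of either equation (17) on the plane. Then there is a finite $\kappa\ge0$ such that*
$$\sup_{|x|\ge r}|\psi|=e^{-\kappa r+o(r)}\qquad(r\to\infty).$$
*Moreover, $-\kappa$ is the real part of a spatial Floquet exponent.*

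*Proof.* We may replace $\psi$ by $\psi^+$. Put $a(r)=\sup_{|x|=r}|\psi|$ and $\Psi(r)=\sup_{r'\ge r}a(r')$.

*The rate is finite.* Apply Lemma 2 with $x_0$ fixed, $s\to\infty$ and $\varrho=s/2$. It gives
$$\Psi(r)\ge\exp(-Cr^{4/3})\quad\text{for large }r.\tag{18}$$
Suppose that $\psi$ decays faster than every exponential. Lemma 3(a), with $n=0$, provides arbitrarily large $\tau$ for which $\Phi=\tau r$ is admissible on $r\ge r_\tau=A_0\tau^2$. Apply (5) to $\psi$ cut off on $[r_\tau,r_\tau+1]$; the assumed decay lets us remove the outer cutoff. We obtain
$$\|e^{\tau r}\psi\|_{L^2(r\ge r_\tau+1)}\le Cr_\tau^{1/2}e^{\tau(r_\tau+1)}.$$
Since $\psi$ is Lipschitz by (4),
$$\Psi(2r_\tau+1)\le Ce^{-\tau r_\tau/4}=C\exp(-cr_\tau^{3/2}).$$
This contradicts (18). Thus $\kappa=\liminf\,(-r^{-1}\log\Psi(r))$ is finite.

*The possible rates.* The family $\mathcal P(\nu)$ is analytic and Fredholm of index zero. In a vertical strip, $|d(ik\ell+\nu)^2+i\omega\ell|\to\infty$ uniformly in $\ell$ as $|\operatorname{Im}\nu|\to\infty$. Each strip therefore contains finitely many exponents, and the set $\Sigma$ of values $-\operatorname{Re}\nu$ is discrete.

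We claim that $\alpha\in\Sigma$ whenever there are $r_i\to\infty$ with
$$\limsup_i\frac{a(r_i+s)}{a(r_i)}\le e^{-\alpha s}\quad\text{locally uniformly in }s.\tag{19}$$
By (4), a subsequence of $\psi(r_i+s,\vartheta-S(r_i))/a(r_i)$ converges locally uniformly. Its limit has the form $e^{-\alpha s}Z(s,\vartheta+ks)$, with $Z$ bounded and nonzero. By (2), $\mathcal P(\partial_s-\alpha)Z=0$ in distributions. If $\mathcal P(iy-\alpha)$ were invertible for every real $y$, the Fourier transform in $s$ would give $Z=0$. This proves the claim.

*The limit exists.* Suppose that $\kappa<\alpha<\beta<\limsup\,(-r^{-1}\log\Psi(r))$. Then $e^{\alpha r}a(r)$ is unbounded, but it is at most one on intervals $[s_i,\beta s_i/\alpha]$ with $s_i\to\infty$. Its maximum points on $[0,s_i]$ satisfy (19). Thus $\Sigma$ would contain an interval, which is impossible.

Finally, maximize $a(r)e^{\kappa r-\varepsilon|r-r'|}$ over $r$. The maximum is attained, and its location tends to infinity with $r'$, because $a(r)e^{(\kappa+\varepsilon)r}$ is unbounded. Letting $r'\to\infty$ and then $\varepsilon\to0$ produces (19) with $\alpha=\kappa$. ∎

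The idea that decay rates must lie in a set determined by the problem at infinity is familiar from the work of Froese and Herbst [16]. The new point here is that the rate cannot be infinite.

If a response function is exponentially localized, as proved in [7] under spectral hypotheses, then $\ell_c=1/\kappa$ is a well-defined positive length. Theorem 1 also gives
$$\int_{|x|\ge R}|\psi|\,dx=e^{-R/\ell_c+o(R)}.\tag{20}$$
The upper bound is immediate. For the lower bound, (4) shows that $|\psi|\ge\Psi(R+1)/2$ on a disk in $|x|\ge R$ of radius $c\Psi(R+1)/\Psi(R)=e^{-o(R)}$.

The first-order frequency shift and drift velocity are integrals of the perturbation against the respective response functions [1]. Up to a constant factor, (20) is therefore the largest first-order response to a unit perturbation outside $B_R$. Neither the frequency nor the position of a spiral can be super-exponentially insensitive to distant perturbations.

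### B. Boundary effects

Let $\Omega$ be a planar domain containing the origin, and let $R=\operatorname{dist}(0,\partial\Omega)$. At a nearest point of a smooth or convex polygonal boundary the normal is radial, so the no-flux condition reads $\partial_ru^+=0$. This is the only property of $\Omega$ that we use.

Let $u$ solve (1) for $0\le t\le T$, and put $F=u(\cdot,T)-u(\cdot,0)$. The recurrence error $F$ vanishes for a periodic spiral and measures the displacement of a drifting one. Define
$$E(\rho)=|T-T_0|+\sup_{B_R}\big(|F|+|\Delta F^+|\big)+\sup_{B_\rho\times[0,T_0]}\big|u(x,tT/T_0)-u_*(x,t)\big| .$$

**Theorem 2.** *For every Archimedean spiral $u_*$ and every $M$ there are $C$ and $R_0$ with the following property. Let $R\ge R_0$, and let $u$ be a classical solution of (1) on $B_R\times[0,T]$ with $|u|+|\nabla^2u^+|\le M$. Suppose that $\partial_ru^+=0$, for all $t$, at one point of $|x|=R$. Then*
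$$E(\rho)\ge(\rho/R)^{CR}\qquad(1\le\rho\le R-1).\tag{21}$$
*If $u$ rotates rigidly about the origin, in the same sense as $u_*$, once in time $T$, then*
$$E(\rho)\ge e^{-C(R-\rho)}\qquad(1\le\rho\le R-1).\tag{22}$$

*Proof.* We may assume that $E=E(\rho)$ is small. The function
$$\tilde u(x,t)=u(x,tT/T_0)-(t/T_0)F(x)$$
extends $T_0$-periodically. It solves (1) with a residual bounded by $CE$. Put $\hat w=\tilde u-u_*$ and $w=\hat w^+$.

The components $\hat w^0$ solve a linear periodic ODE whose matrix is an average of $\partial f^0/\partial u^0$, and hence is uniformly dissipative. Therefore
$$\langle\hat w^0\rangle_\infty\le C(\langle w\rangle_2+E).$$
By Taylor's theorem, $\hat w$ solves the full linearized equation with a right side $h=O(|\hat w|^2+E)$. Eliminating $\hat w^0$ gives
$$\mathcal Lw=h^++V^{+0}(\partial_t-V^{00})^{-1}h^0.$$
Consequently $\langle\mathcal Lw\rangle_p\le C(\langle w\rangle_\infty\langle w\rangle_p+E)$ for $p=2,\infty$. Also $|w|\le2E$ on $B_\rho$.

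Now compare the points at radii $R-s$ and $R-2s$ on the ray to the given boundary point. The no-flux condition implies that the values of $u^+$ there differ by at most $CMs^2$. By (2), the maximum over time of the corresponding difference for $u_*^+$ tends, as $R\to\infty$, to
$$\sup_\vartheta|U^+(\vartheta-ks)-U^+(\vartheta)|.$$
This is at least $cs$ for small $s$. Fixing a small $s\le1$, we obtain $\sup_{B_{R-s}}|w|\ge c>0$ for large $R$.

Rescale lengths so that $s=3$. This preserves all hypotheses and changes only the constants. Proposition 6, with $\delta=2E$, gives (21). For rigid rotation, $F=0$ and $w$ depends only on $(r,\vartheta)$, so it gives (22). ∎

The constants do not depend on the shape of $\Omega$. The theorem also applies to every translate and phase of $u_*$, with $R$ measured from its center. Adjusting the comparison spiral therefore cannot remove the error.

For $\rho\ge R/2$, inequality (21) gives $E(\rho)\ge e^{-2C(R-\rho)}$. This is the form of the boundary layer observed in [2]. On a fixed disk about the core it gives $e^{-CR\log R}$, whereas Lemma 2 alone gives only $\exp(-CR^{4/3}\log R)$.

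The form $(\rho/R)^{CR}$ is optimal in Proposition 6. To see this, add to (1) a decoupled species obeying the heat equation, and take $w=(r/R)^n\cos n\varphi$ in that species, with $n=\lceil R\rceil$.

### C. Domain size effects

We use the following consequence of Theorem 3.19 of [7]. Suppose that all $d_j>0$ and that $u_*$ is transverse in the sense of Definition 3.13 there. Suppose also that its wave train has a nondegenerate Neumann boundary sink (Definition 3.18). Then, for large $R$, there are uniformly bounded rotating solutions $u_R$ on $B_R$ with no-flux boundary conditions. Their frequencies $\omega_R$, and their profiles on $B_1$, differ from those of $u_*$ by $O(e^{-cR})$.

Schauder estimates supply the derivative bound required in Theorem 2. Inequality (22) then gives a two-sided law.

**Corollary.** *Under these hypotheses there are $0<c<C$ such that, for all large $R$,*
$$e^{-CR}\le|\omega_R-\omega|+\sup_{r\le1,\,\vartheta}|u_R(r,\vartheta)-u_*(r,\vartheta)|\le e^{-cR}.$$

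## V. Summary and discussion

The exponential law found numerically in [2], and proved from above for disks in [7], cannot be replaced by a super-exponential one. Bounded response functions have an exact, finite decay rate. The interior error caused by a no-flux boundary obeys (21) on domains of arbitrary shape and (22) for rigid rotation. The proofs need only the outer wave train structure (2), so they cover spirals that are unstable to alternans or meander.

They also cover non-diffusing gating variables with dissipative kinetics. Setting the slow diffusivity to zero therefore cannot, by itself, produce the super-exponential response predicted in [6]. Our constants are not uniform in singular limits of the kinetics, so that prediction may still describe an intermediate range of distances.

Several limitations should be noted. The existence of the planar spiral is a hypothesis; it is known for $\lambda$–$\omega$ systems [17], but for the Karma model the evidence is numerical. Theorem 2 bounds a sum of errors, and it does not exclude a cancellation in the period alone for a particular boundary condition. The separate statements for frequency and drift in (20) concern first-order response. We do not know whether the factor $\log R$ at the core is needed for actual no-flux solutions on noncircular domains. Finally, the results concern the continuum model and do not address pinning by a grid.

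## References

1. V. N. Biktashev and A. V. Holden, Chaos Solitons Fractals **5**, 575 (1995).
2. C. D. Marcotte and R. O. Grigoriev, "Unstable spiral waves and local Euclidean symmetry in a model of cardiac tissue," arXiv:1412.4731.
3. A. Karma, Chaos **4**, 461 (1994).
4. C. D. Marcotte and R. O. Grigoriev, "Adjoint eigenfunctions of temporally recurrent single-spiral solutions in a simple model of atrial fibrillation," arXiv:1605.00115.
5. T. De Coster *et al.*, "Laws of mutual spiral wave interaction in excitable media," arXiv:2603.05745.
6. I. Aranson, D. Kessler and I. Mitkov, Phys. Rev. E **50**, R2395 (1994); Physica D **85**, 142 (1995).
7. B. Sandstede and A. Scheel, *Spiral Waves: Linear and Nonlinear Theory*, Mem. Amer. Math. Soc. **285** (2023); arXiv:2002.10352.
8. V. Z. Meshkov, Math. USSR Sb. **72**, 343 (1992).
9. J. Bourgain and C. E. Kenig, Invent. Math. **161**, 389 (2005).
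10. D. M. Elton, "Decay rates at infinity for solutions to periodic Schrödinger equations," arXiv:1703.06194.
11. N. D. Filonov and S. T. Krymskii, "On the Landis conjecture in a cylinder," arXiv:2311.14491.
12. S. Agmon and L. Nirenberg, Comm. Pure Appl. Math. **16**, 121 (1963).
13. J. Mallet-Paret and G. R. Sell, J. Amer. Math. Soc. **1**, 805 (1988).
14. A. Kostianko, C. Sun and S. Zelik, "Inertial manifolds for 3D complex Ginzburg–Landau equations with periodic boundary conditions," arXiv:2106.10538.
15. G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996).
16. R. Froese and I. Herbst, Comm. Math. Phys. **87**, 429 (1982).
17. N. Kopell and L. N. Howard, Adv. Appl. Math. **2**, 417 (1981).
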